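\documentclass[12pt]{amsart}
\usepackage{fullpage,url,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{theorem}

\newcommand{\AAA}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}

\DeclareMathOperator{\FIsoc}{\mathbf{F-Isoc}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\perf}{perf}
\DeclareMathOperator{\rig}{rig}
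\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Spreading out overconvergent $F$-isocrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every overconvergent $F$-isocrystal on a variety over an algebraically closed field of characteristic $p$ is defined over a subfield of finite transcendence degree. When the variety is smooth, the $F$-isocrystal spreads out over a pro-$p$ \'etale cover of the perfection of a variety over $\FF_p$. It can then be specialized to $\overline{\FF}_p$ without changing its generic Newton polygon, its endomorphism algebra, or its irreducibility. No hypothesis is made on slopes, ramification, or geometric origin. This supplies for $p$-adic coefficient objects the Lefschetz principle that is familiar for lisse $\ell$-adic sheaves.
\end{abstract}

\maketitle

A variety over an algebraically closed field $k$ of characteristic $p>0$ is described by finitely many elements of $k$. It therefore extends to a family over a finitely generated ring and can be specialized to $\overline{\FF}_p$. This procedure, called \emph{spreading out}, is the usual way to carry results from small base fields to arbitrary ones.

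Although a lisse $\QQ_\ell$-sheaf (for $\ell \neq p$) consists of infinitely many finite covers, it is also defined over a subfield of $k$ of finite transcendence degree. Indeed, after one finite \'etale cover its monodromy is a pro-$\ell$ group, and the maximal pro-$\ell$ quotient of the fundamental group is insensitive to extension of an algebraically closed base field. A similar argument underlies the specialization of $\ell$-adic sheaves in \cite[\S 6]{bbd}.

This paper settles the corresponding problem for overconvergent $F$-isocrystals, the $p$-adic counterparts of lisse sheaves. The difficulty is that these are linear over $W(k)[p^{-1}]$, and even one Witt vector may involve infinitely many algebraically independent elements of $k$. The reduction of a lattice modulo $p^n$ descends to a finitely generated field, but there is no evident bound on this field as $n$ grows. In fact no bound exists for convergent $F$-isocrystals, nor for overconvergent isocrystals without Frobenius structure (\S\ref{sec:examples}).

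We have not seen the problem stated in print as a formal conjecture. To our knowledge, a positive answer was available only for objects built from three special kinds:
constant objects, by the Dieudonn\'e--Manin classification \cite{manin} (see \cite{vasiu} for an integral refinement); unit-root objects, which are representations of the fundamental group with finite local monodromy \cite{crew, tsuzuki-unit}; and objects of geometric origin. In practice one has had to work around it. For instance, the Lefschetz theorem of Abe--Esnault \cite{abe-esnault} and Tsuzuki's theorem on Newton polygons over abelian varieties \cite{tsuzuki-const} were proved over finite fields, and D'Addezio's versions over larger fields \cite{daddezio-para, daddezio-slopes} rest on Tannakian arguments. The moduli spaces in the literature parametrize either truncated crystals \cite{kedlaya-companions} or isocrystals with varying coefficients over a fixed base field \cite{katsigianni, oh-shimizu, lefschetz-moduli}.

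Our results are as follows, for $\calE$ an overconvergent $F$-isocrystal on a variety $X$ over $k$.
\begin{itemize}
\item
The pair $(X, \calE)$ is defined over an algebraically closed subfield of $k$ of finite transcendence degree (Corollary~\ref{C:finite trdeg}). Here $X$ may be singular.
\item
If $X$ is smooth, then $(X,\calE)$ extends over a ring $R \subseteq k$ which is a pro-$p$ \'etale extension of the perfection of a finitely generated $\FF_p$-algebra (Theorem~\ref{T:spreading}). In particular, if $k = \overline{\FF}_p$, then $\calE$ is defined over the $\ZZ_p$-extension of a finite field.
\item
One can choose $R$ so that all specializations of $\calE$, including those to $\overline{\FF}_p$, have the same generic Newton polygon and endomorphism algebra as $\calE$, and are irreducible if $\calE$ is (Theorem~\ref{T:specialization}).
\item
The pro-$p$ extension cannot be omitted (Example~\ref{E:pro-p}). As in the $\ell$-adic case, one reaches $\overline{\FF}_p$ but not necessarily a finite field.
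\end{itemize}

We end this introduction with an outline of the method. On affine space, $\calE$ is a solution of a quadratic system of equations in connection and Frobenius matrices. We add one equation that restricts the choice of basis, in the manner of a Kuranishi slice \cite{kuranishi}. Using the compactness of Dwork's operator $\psi$ \cite{dwork}, we reduce the linearized system to finitely many equations in finitely many Witt vectors. Solving these requires only $p$-th roots and Artin--Schreier extensions. It follows that after finitely many Witt components of the solution have been adjoined to $\FF_p$, all of the others arise by these two operations.

\section{Admissible rings}

We start by describing the rings over which our objects will be defined.

\begin{defn}
Throughout the paper, $k$ is an algebraically closed field of characteristic $p$, and a \emph{variety} is a separated scheme of finite type over a field. For $R$ a perfect domain of characteristic $p$, put $K_R := W(R)[p^{-1}]$, with its Frobenius $\sigma$ and its $p$-adic norm (normalized by $|p| = p^{-1}$). Put $K := K_k$.

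For $\Sigma$ a finite subset of $k$, consider the smallest subring $R$ of $k$ which contains $\Sigma$ and contains every $x \in k$ such that $x^p \in R$ or $x^p - x \in R$. Subrings of this form are called \emph{admissible}. They form a directed set with union $k$. A statement holds \emph{for large $R$} if it holds for all admissible rings containing some fixed one.
\end{defn}

\begin{lemma} \label{L:admissible}
Let $R$ be the admissible ring defined by $\Sigma$ and put $R_0 := \FF_p[\Sigma]$.
\begin{enumerate}
\item[(a)]
The ring $R$ is integral over $R_0$. In particular, $\Frac R$ has finite transcendence degree and the $\overline{\FF}_p$-valued points of $\Spec R$ are Zariski dense.
\item[(b)]
If $R_0$ is normal (as we may arrange by enlarging $\Sigma$), then $R$ is a union of finite \'etale Galois extensions of $R_0^{\perf}$ of $p$-power degree.
\end{enumerate}
\end{lemma}
\begin{proof}
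Suppose that $R_1 \subseteq k$ is perfect and $x^p - x = a \in R_1$. Then $R_1[x]$ is perfect, because $x^{1/p} = x - a^{1/p}$. Hence $R$ is the union of the finite towers of such extensions over $R_0^{\perf}$, which gives (a). If $R_1$ is normal, then either $R_1[x] = R_1$ or $R_1[x]$ is an \'etale $\ZZ/p\ZZ$-extension of $R_1$, so it is again normal. The Galois closure of a tower of $\ZZ/p\ZZ$-extensions is another such tower, which gives (b).
\end{proof}

\begin{lemma} \label{L:isometry}
Let $R$ be a perfect subring of $k$. Then $K_R$ is closed in $K$. Moreover, let $h\colon W(k) \to W(k)$ be an additive map which preserves $W(R)$ and induces an injection on $k/R$. Then the extension of $h$ to $K$ preserves the distance to $K_R$.
\end{lemma}
\begin{proof}
An element $x = \sum_j p^j [x_j]$ of $K$ lies in $K_R$ exactly when every $x_j$ lies in $R$. Otherwise its distance to $K_R$ is $p^{-j}$, where $j$ is the least index with $x_j \notin R$. In that case $x = y + p^j z$ with $y \in K_R$, $z \in W(k)$, and $\overline{z} \notin R$. By hypothesis, $h(x) = h(y) + p^j h(z)$ is an expression of the same kind.
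\end{proof}

\section{A criterion for descent}
\label{sec:criterion}

We now show that a solution of a nonlinear equation is defined over an admissible ring whenever the linearized equation satisfies a suitable estimate.

\begin{defn}
A \emph{coordinate space} is a Banach space $V$ over $K$ with a chosen finite or countable orthogonal basis. Direct sums carry the maximum norm. For $R$ admissible, let $V_R$ be the closed subgroup of vectors whose coordinates lie in $K_R$, and put
\[
\|v\|_R := \inf\{|v - y| : y \in V_R\}.
\]
For fixed $v$, this tends to $0$ as $R$ grows, as one sees by keeping finitely many Witt components of finitely many coordinates.

An \emph{operator} $P\colon V \to V'$ between coordinate spaces is a bounded $\QQ_p$-linear map; we write $|P|$ for its norm. We say that $P$ is:
\begin{itemize}
\item
\emph{rational} if $P(V_R) \subseteq V'_R$ for large $R$;
\item
\emph{approximable} if it is a limit of rational operators in the operator norm;
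\item
\emph{coercive} (with constant $c>0$) if for each $\epsilon > 0$, for large $R$ we have
\begin{equation} \label{eq:coercive}
\|v\|_R \leq \max\{c \|Pv\|_R,\ \epsilon |v|\} \qquad \text{for all } v \in V.
\end{equation}
\end{itemize}
Approximable operators are stable under sums, compositions, and limits.
\end{defn}

\begin{lemma} \label{L:formal}
The following statements hold.
\begin{enumerate}
\item[(a)]
If $Q$ is approximable and $QP$ is coercive, then $P$ is coercive. In particular, an operator with an approximable inverse is coercive.
\item[(b)]
A composition of coercive operators is coercive.
\item[(c)]
A block triangular operator is coercive if its diagonal blocks are coercive and its other blocks are approximable.
\item[(d)]
If $P$ is coercive with constant $c$ and $Q$ is approximable with $|Q| < c^{-1}$, then $P+Q$ is coercive.
\end{enumerate}
\end{lemma}
\begin{proof}
If $Q$ is approximable, then for each $\epsilon>0$, for large $R$ we have
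\begin{equation} \label{eq:approximable}
\|Qv\|_R \leq \max\{|Q| \|v\|_R,\ \epsilon |v|\} \qquad \text{for all } v.
\end{equation}
To see this for $Q \neq 0$, choose a rational $Q'$ with $|Q - Q'| \leq \min\{\epsilon, |Q|\}$ and note that $\|Q'v\|_R \leq |Q'| \|v\|_R$ for large $R$.

Part (a) follows by substituting \eqref{eq:approximable} into \eqref{eq:coercive}, and (b) by substituting \eqref{eq:coercive} into itself. For (c), it is enough to treat an operator $(v_1, v_2) \mapsto (P_1 v_1, Qv_1 + P_2 v_2)$. We bound $\|v_1\|_R$ using the coercivity of $P_1$, then $\|P_2 v_2\|_R$ using \eqref{eq:approximable}, then $\|v_2\|_R$ using the coercivity of $P_2$. For (d), for large $R$ we have
\[
\|v\|_R \leq \max\{c \|(P+Q)v\|_R,\ c|Q| \|v\|_R,\ c\epsilon|v|,\ \epsilon|v|\},
\]
and the second term may be dropped because $c|Q| < 1$.
\end{proof}

\begin{lemma} \label{L:criterion}
Let $f\colon V \to V'$ be a map of coordinate spaces such that $f(V_R) \subseteq V'_R$ for large $R$. Let $x \in V$ satisfy $f(x) = 0$. Suppose that there exist a coercive operator $P$ and a constant $c'>0$ such that
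\[
|f(x+v) - Pv| \leq c' |v|^2 \qquad \text{for all } v \in V.
\]
Then $x \in V_R$ for large $R$.
\end{lemma}
\begin{proof}
Take $R$ large enough that $f(V_R) \subseteq V'_R$, that \eqref{eq:coercive} holds with $\epsilon = 1/4$, and that $\delta := \|x\|_R$ is less than $(4cc')^{-1}$. Suppose that $\delta > 0$. Choose $v$ with $x + v \in V_R$ and $|v| \leq 2\delta$. Then $\|v\|_R = \delta$. Since $f(x+v) \in V'_R$, we also have $\|Pv\|_R \leq 4c'\delta^2$. Now \eqref{eq:coercive} gives
\[
\delta \leq \max\{4cc' \delta^2,\ \delta/2\} < \delta,
\]
which is absurd. Thus $\delta = 0$, and $x \in V_R$ because $V_R$ is closed.
\end{proof}

\section{Compact semilinear operators}

The coercive operators that we need come from the following considerations, which are the reason for including Artin--Schreier roots in admissible rings.

\begin{defn}
Let $\calD$ be the ring of series $\sum_{j \geq 0} c_j \tau^j$ with $c_j \in K$ tending to $0$, subject to the rule $\tau c = \sigma^{-1}(c) \tau$. It carries the multiplicative norm $\max_j |c_j|$, and the reduction of its unit ball is the twisted polynomial ring $k[\tau]$. Letting $\tau$ act as $\sigma^{-1}$, we view the elements of $\calD$ as approximable operators on $K$. The \emph{degree} of a nonzero element is the largest $j$ for which $|c_j|$ is maximal.
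\end{defn}

\begin{lemma} \label{L:scalar}
Every nonzero $h \in \calD$ is surjective and coercive on $K$.
\end{lemma}
\begin{proof}
We may assume that $|h| = 1$. We claim that the reduction $\overline{h} \in k[\tau]$ is a product of elements of $k^\times$ and copies of $\tau$ and $\tau - 1$. If $\overline{h}$ has constant term zero, then it is divisible on the right by $\tau$. If it has positive degree and nonzero constant term, then it kills some $u \in k^\times$. In that case it is divisible on the right by $(\tau - 1)u^{-1}$, because the remainder is a constant which kills $u$. The claim follows by induction on the degree.

Each factor is surjective on $k$, so $h$ is surjective on $W(k)$ and hence on $K$. For large $R$, each factor also induces an injection on $k/R$. Given $0 < \epsilon < 1$, for large $R$ we can find $h' \in \calD$ with coefficients in $W(R)$ such that $|h - h'| \leq \epsilon$. By Lemma~\ref{L:isometry},
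\[
\|v\|_R = \|h'v\|_R \leq \max\{\|hv\|_R,\ \epsilon|v|\}. \qedhere
\]
\end{proof}

\begin{lemma} \label{L:matrix}
Let $H$ be an $m \times m$ matrix over $\calD$ whose constant term is the identity matrix. Then $H$ is surjective and coercive on $K^m$.
\end{lemma}
\begin{proof}
For $g,h \in \calD$ with $h \neq 0$, we can write $g = qh + r$ with $r$ a polynomial involving only powers of $\tau$ less than $\deg h$. To see this, scale so that $|h| = 1$ and $|g| \leq 1$, divide in $k[\tau]$, lift, and repeat with the error term, which is divisible by $p$.

By the Euclidean algorithm, there is thus an invertible matrix $U$ over $\calD$ such that $UH$ is upper triangular. Taking constant terms is a ring homomorphism, so the constant term of $UH$ is invertible and the diagonal entries of $UH$ are nonzero. By Lemma~\ref{L:scalar} and Lemma~\ref{L:formal}(c), $UH$ is surjective and coercive. The same then holds for $H$, by Lemma~\ref{L:formal}(a).
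\end{proof}

\begin{cor} \label{C:compact}
Let $T$ be a $\sigma^{-1}$-semilinear operator on a coordinate space $V$. Suppose that $|T(1-\Pi)|$ can be made arbitrarily small by taking $\Pi$ to be the projection onto finitely many coordinates. Then $1-T$ is surjective and coercive.
\end{cor}
\begin{proof}
Each $T\Pi$ has the form $v \mapsto \sum_{j=1}^m \sigma^{-1}(v_j) w_j$ for some $w_j \in V$, so it is approximable. Hence $T$ is approximable. Fix $\Pi$ such that $T_1 := T(1-\Pi)$ has norm less than $1$. Then $G := \sum_{j \geq 0} T_1^j$ is approximable and bijective, and
\[
G(1-T) = 1 - GT\Pi.
\]
With respect to $V = \Pi V \oplus (1-\Pi)V$, the right side is block triangular with approximable blocks. One diagonal block is the identity of $(1-\Pi)V$. The other is $1 - \sum_{j \geq 0} \Pi T_1^j T$ on $\Pi V$. The summand indexed by $j$ is $\sigma^{-j-1}$-semilinear and its norm tends to $0$, so Lemma~\ref{L:matrix} applies to this block. We conclude using Lemma~\ref{L:formal}(a),(c).
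\end{proof}

\section{The case of affine space}
\label{sec:affine}

We are now in a position to apply Lemma~\ref{L:criterion} to the equations that define an $F$-isocrystal on $\AAA^d$.

\begin{defn}
For $R$ a perfect domain and $\rho \geq 1$, let $B_{\rho,R}$ be the ring of series $\sum_I c_I t^I$ in $t_1,\dots,t_d$ over $K_R$ with $|c_I| \rho^{|I|} \to 0$. Equip it with the Gauss norm $|\bullet|_\rho$, and put $B^\dagger_R := \bigcup_{\rho>1} B_{\rho,R}$. We omit $R$ from the notation when $R = k$. The monomials make $B_\rho$ into a coordinate space.

Put $\theta_i := t_i \frac{\partial}{\partial t_i}$. Let $\varphi\colon B_{\rho^p,R} \to B_{\rho,R}$ be the isometry $\sum c_I t^I \mapsto \sum \sigma(c_I) t^{pI}$. For $a \in \{0,\dots,p-1\}^d$, define $\psi_a\colon B_{\rho,R} \to B_{\rho^p,R}$ by
\[
g = \sum_a t^a \varphi(\psi_a g).
\]
The map $\psi_a$ is $\sigma^{-1}$-semilinear, has norm at most $1$, and satisfies
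\[
\psi_a(g \varphi(h)) = \psi_a(g) h, \qquad \psi_a \theta_i = (a_i + p\theta_i) \psi_a.
\]
For $R = k$, the operators $\theta_i, \varphi, \psi_a$ and the inclusion $B_{\rho^p} \to B_\rho$ are rational. Multiplication by any element of $B_\rho$ is approximable. We apply all of these maps entrywise to matrices.
\end{defn}

\begin{hypothesis}
For the rest of \S\ref{sec:affine}, fix $\calE \in \FIsoc^\dagger(\AAA^d_k)$ of rank $n$.

By \cite[\S 2.5]{berthelot}, an overconvergent $F$-isocrystal on a smooth affine variety is the same as a finite projective module over a Monsky--Washnitzer algebra (with $p$ inverted), equipped with an integrable connection and a horizontal Frobenius isomorphism. By \cite[\S 6]{kedlaya-full}, finite projective $B^\dagger$-modules are free. After choosing a basis, we may therefore write the actions of $\theta_i$ and Frobenius on column vectors as $v \mapsto \theta_i v + N_i v$ and $v \mapsto A \varphi(v)$. Here $A$ is invertible and
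\begin{equation} \label{eq:horizontal}
\theta_i A + N_i A = p A \varphi(N_i) \qquad (i=1,\dots,d).
\end{equation}
Write $M_\rho$ for the space of $n \times n$ matrices over $B_\rho$, and fix $\rho_0 > 1$ such that $N_i, A, A^{-1} \in M_{\rho_0}$. Define
\[
\Theta_i \beta := \theta_i \beta + [N_i, \beta], \qquad D_i \beta := \theta_i \beta + p[\varphi(N_i), \beta].
\]
Direct computation, using \eqref{eq:horizontal} for the first identity, gives
\begin{equation} \label{eq:intertwine}
\Theta_i(A \beta A^{-1}) = A (D_i \beta) A^{-1}, \qquad \psi_a D_i = (a_i + p\Theta_i) \psi_a.
\end{equation}
\end{hypothesis}

The next lemma is a form of Dwork's observation that a Frobenius structure forces a connection to converge (compare \cite[Chapter~17]{kedlaya-book}).

\begin{lemma} \label{L:radius}
There exists $\rho > 1$ with $\rho^p \leq \rho_0$ such that for $i=1,\dots,d$ and $b = 1,\dots,p-1$, the operator $b + p\Theta_i$ on $M_{\rho^p}$ has an approximable inverse.
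\end{lemma}
\begin{proof}
Let $r_i(\rho)$ be the spectral radius of $\Theta_i$ on $M_\rho$. Suppose that $\rho^p \leq \rho_0$. By \eqref{eq:intertwine}, the action of $\Theta_i$ on $M_\rho$ is conjugate, by a bounded operator with bounded inverse, to the direct sum over $a$ of the actions of $a_i + p\Theta_i$ on $M_{\rho^p}$. Hence
\[
r_i(\rho) \leq \max\{1,\ p^{-1} r_i(\rho^p)\}.
\]
For $\rho = \rho_0^{p^{-j}}$ with $j$ large, we thus have $r_i(\rho^p) \leq 1$ for all $i$. The geometric series for $(b + p\Theta_i)^{-1}$ then converges in norm, and its terms are approximable.
\end{proof}

\begin{defn}
Fix $\rho$ as in Lemma~\ref{L:radius}. For $S \in M_\rho$, define a $\sigma^{-1}$-semilinear operator on $M_{\rho^p}$ by
\[
L_S(Y) := \psi_0(SYA),
\]
and put $L := L_{A^{-1}}$. On series involving only monomials of degree at least $m$, the inclusion $M_{\rho^p} \to M_\rho$ has norm at most $\rho^{-(p-1)m}$. Consequently, Corollary~\ref{C:compact} applies to both $L$ and $p^{-1} L$.

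Put $V := M_{\rho^p}^d \oplus M_\rho$ and $V' := M_\rho^d \oplus M_{\rho^p}$, and let $x := (N_1,\dots,N_d,A) \in V$. Define $f_S\colon V \to V'$ by
\[
f_S(N', A') := \left( \bigl(\theta_i A' + N'_i A' - pA' \varphi(N'_i)\bigr)_i,\ \psi_0(SA') - 1 \right).
\]
This map is quadratic. Its derivative at $x' = (N',A')$ is the approximable operator
\[
P_{S,x'}(\nu, \alpha) := \left( \bigl(\theta_i \alpha + N'_i \alpha - p\alpha \varphi(N'_i) + \nu_i A' - pA' \varphi(\nu_i)\bigr)_i,\ \psi_0(S\alpha) \right),
\]
which varies continuously with $(S,x')$ in the operator norm.
\end{defn}

\begin{lemma} \label{L:linearization}
The operator $P := P_{A^{-1},x}$ is coercive.
\end{lemma}
\begin{proof}
Write $\alpha = A\beta$ and $\beta_a := \psi_a \beta$. The change of variables from $\alpha$ to $(\beta_a)_a$ has an approximable inverse, so by Lemma~\ref{L:formal}(a),(b) we may work with the new variables. By \eqref{eq:horizontal}, we have $P(\nu,\alpha) = ((Ag_i)_i, \beta_0)$ where
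\[
g_i := D_i \beta + A^{-1} \nu_i A - p\varphi(\nu_i).
\]
For each $a \neq 0$, choose an index $i(a)$ with $a_{i(a)} \neq 0$. The quantity $\beta_0$ and the left sides of the following identities are obtained from $P(\nu,\alpha)$ by applying approximable operators:
\begin{align*}
\Theta_i \beta_0 - p^{-1} \psi_0 g_i &= (1 - p^{-1} L) \nu_i && (i = 1,\dots,d), \\
\psi_a g_{i(a)} &= (a_{i(a)} + p\Theta_{i(a)}) \beta_a + \psi_a(A^{-1} \nu_{i(a)} A) && (a \neq 0).
\end{align*}
The identities themselves follow from \eqref{eq:intertwine}. Their right sides, together with $\beta_0$, form a block triangular operator in the variables $\beta_0$, $(\nu_i)_i$, $(\beta_a)_{a \neq 0}$. Its diagonal blocks are coercive by Corollary~\ref{C:compact} and Lemma~\ref{L:radius}. We conclude using Lemma~\ref{L:formal}(a),(c).
\end{proof}

We have $f_{A^{-1}}(x) = 0$, but Lemma~\ref{L:criterion} does not apply to this equation because it involves the unknown coefficients of $A^{-1}$. We therefore move $S$ slightly and compensate by a change of basis.

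\begin{lemma} \label{L:gauge}
For each $S \in M_\rho$ sufficiently close to $A^{-1}$, there is a basis of $\calE$ whose matrices form an element $x_S \in V$ with $f_S(x_S) = 0$, and whose Frobenius matrix is invertible over $B_\rho$. These bases can be chosen so that $x_S \to x$ as $S \to A^{-1}$.
\end{lemma}
\begin{proof}
By Corollary~\ref{C:compact}, $1-L$ is surjective. By the open mapping theorem over $\QQ_p$, there is a constant $c$ such that every $w$ has a preimage of norm at most $c|w|$. Suppose that $|L_S - L| < c^{-1}$. By successive approximation, the same assertion holds for $1 - L_S$. We can thus find $Z \in M_{\rho^p}$ with
\[
(1 - L_S)Z = (L_S - L)(1), \qquad |Z| \leq c|L_S - L| < 1.
\]
Since $L(1) = 1$, the invertible matrix $Y := 1 + Z$ satisfies $L_S(Y) = Y$. Changing basis by $Y^{-1}$ replaces $N_i$ and $A$ with
\[
N_{S,i} := Y N_i Y^{-1} + Y \theta_i(Y^{-1}), \qquad A_S := Y A \varphi(Y)^{-1}.
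\]
These again satisfy \eqref{eq:horizontal}, and $\psi_0(SA_S) = L_S(Y) Y^{-1} = 1$. Finally, $Y \to 1$ as $S \to A^{-1}$.
\end{proof}

\begin{theorem} \label{T:affine}
There exist an admissible ring $R$ and a basis of $\calE$ for which the connection matrices, the Frobenius matrix, and the inverse of the Frobenius matrix all have entries in $B_{\rho,R}$.
\end{theorem}
\begin{proof}
By Lemma~\ref{L:linearization}, Lemma~\ref{L:gauge}, and Lemma~\ref{L:formal}(d), the operator $P_{S,x_S}$ is coercive for all $S$ in a neighborhood of $A^{-1}$. Choose such an $S$ with entries in $B_{\rho,R}$ for some admissible $R$. Then $f_S(V_R) \subseteq V'_R$ for large $R$, so Lemma~\ref{L:criterion} shows that $x_S \in V_R$ for large $R$.

For large $R$, there is also a matrix $S'$ over $B_{\rho,R}$ with $|1 - S'A_S|_\rho < 1$. Then $A_S^{-1} = \sum_{j \geq 0} (1 - S'A_S)^j S'$ has entries in $B_{\rho,R}$.
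\end{proof}

\section{Spreading out}
\label{sec:spreading}

To pass from affine space to a general smooth variety, we use finite \'etale maps.

\begin{lemma} \label{L:henselian}
For $R$ a perfect domain, the ring $B_R^+ := \{g \in B_R^\dagger : |g|_1 \leq 1\}$ is henselian along the ideal $(p)$, and $B_R^+/(p) = R[t_1,\dots,t_d]$.
\end{lemma}
\begin{proof}
The second assertion is clear. For the first, by \cite[Tag 09XI]{stacks} we must check two things: the elements of $1 + (p)$ are units, and every polynomial $z^m(z-1) + \sum_{j \leq m} g_j z^j$ with $g_j \in (p)$ has a root in $1 + (p)$. Any finitely many elements of $(p)$ have norm less than $1$ in $B_{\rho,R}$ for $\rho$ close to $1$. Both statements thus follow from Newton's method in that Banach ring.
\end{proof}

\begin{defn}
A \emph{chart} over a perfect domain $R$ is a finite \'etale morphism $U \to \AAA^d_R$. By \cite{kedlaya-etale} (see also \cite[Remark~2.9]{kedlaya-notes}), every smooth variety over $k$ is covered by open subsets which admit charts.

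By Lemma~\ref{L:henselian} and \cite[Tag 09ZS]{stacks}, the coordinate ring of a chart lifts uniquely to a finite \'etale $B_R^+$-algebra $C_R^+$. The map $\varphi$ extends uniquely to a Frobenius lift on $C_R^+$, and the derivations $\partial/\partial t_i$ extend uniquely. Put $C_R := C_R^+[p^{-1}]$. By an \emph{$F$-isocrystal on the chart}, we mean a finite projective $C_R$-module $\calM$ with an integrable connection and a horizontal isomorphism $\varphi^* \calM \cong \calM$.

For any homomorphism $s\colon R \to \kappa$ to a perfect field, base extension gives an object $\calM_s \in \FIsoc^\dagger(U_s)$. Restricting scalars to $B_R^\dagger$ gives an $F$-isocrystal on $\AAA^d_R$, whose fiber at the origin we denote by $\calM(0)$.
\end{defn}

\begin{lemma} \label{L:sections}
Let $R$ be admissible. Let $\calM$ be a finite projective $B_R^\dagger$-module with an integrable connection, and let $F_0$ be a $\sigma$-semilinear bijection of $\calM(0)$. Let $v$ be a horizontal element of $\calM \otimes B^\dagger$ such that $v(0)$ is fixed by $F_0$. Then after enlarging $R$, we have $v \in \calM$.
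\end{lemma}
\begin{proof}
Write $\calM(0)$ as a summand of $K_R^m$, and extend $F_0^{-1}$ by zero to a rational $\sigma^{-1}$-semilinear operator $T$ on $K^m$. Apply Lemma~\ref{L:criterion} with $f = P = 1-T$, which is coercive by Lemma~\ref{L:matrix}. This shows that $v(0) \in \calM(0)$ after enlarging $R$.

Since $K_R$ is a $\QQ$-algebra, $v(0)$ extends uniquely to a horizontal element of $\calM \otimes K_R[[t]]$. By uniqueness over $K$, this element equals $v$. Since $\calM$ is projective and $B^\dagger \cap K_R[[t]] = B_R^\dagger$, we get $v \in \calM$.
\end{proof}

\begin{cor} \label{C:chart}
For $U \to \AAA^d_k$ a chart, every object of $\FIsoc^\dagger(U)$ is the base extension of an $F$-isocrystal on a chart over an admissible ring.
\end{cor}
\begin{proof}
For large $R$, the chart descends to $R$. By Theorem~\ref{T:affine}, the pushforward of the given object descends to an $F$-isocrystal $\calM$ on $\AAA^d_R$. The action of $C_k$ is a horizontal, Frobenius-invariant element of $\Hom(C_R \otimes \calM, \calM) \otimes B^\dagger$, so it descends by Lemma~\ref{L:sections}. The resulting $C_R$-module is projective because it is projective over $B_R^\dagger$ and $C_R$ is finite \'etale over $B_R^\dagger$.
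\end{proof}

\begin{theorem} \label{T:spreading}
Let $X$ be a smooth connected variety over $k$ and take $\calE \in \FIsoc^\dagger(X)$. Then there exist an admissible ring $R$, a smooth model $X_R$ of $X$ with geometrically connected fibers, and objects $\calE_s \in \FIsoc^\dagger(X_s)$ for all homomorphisms $s\colon R \to \kappa$ to perfect fields, with the following properties.
\begin{enumerate}
\item[(a)]
There is a finite covering of $X_R$ by charts $U_\alpha$, carrying $F$-isocrystals $\calM_\alpha$, such that $\calE_s$ restricts to $\calM_{\alpha,s}$ on $U_{\alpha,s}$ for all $s$.
\item[(b)]
The formation of $\calE_s$ commutes with extension of $\kappa$.
\item[(c)]
When $s$ is the inclusion $R \to k$, we have $\calE_s \cong \calE$.
\end{enumerate}
In particular, $(X,\calE)$ descends to $\Frac R$.
\end{theorem}
\begin{proof}
Cover $X$ by nonempty charts $U_1,\dots,U_l$ and choose a nonempty chart $U_0$ inside their intersection. By \cite[\S 8, \S 9.7]{ega}, for large $R$ this configuration descends to a smooth model $X_R$ with geometrically connected fibers. We may also assume that the fiber of $U_0 \to \AAA^d_R$ over the origin is a disjoint union of copies of $\Spec R$. Write $C_\alpha^+$ for the lifted coordinate ring of $U_\alpha$ over $R$. By Corollary~\ref{C:chart}, we may assume that $\calE|_{U_\alpha}$ descends to an $F$-isocrystal $\calM_\alpha$ for $\alpha = 0,\dots,l$.

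We first lift the inclusion $U_0 \to U_\alpha$. The quotient $C_0^+/(t_1,\dots,t_d)$ is a product of copies of $W(R)$,which defines homomorphisms $z\colon C_0^+ \to W(R)$ commuting with Frobenius. Lift the coordinates of $U_0 \to U_\alpha \to \AAA^d_R$ to elements $y_1,\dots,y_d \in C_0^+$ such that every $z(y_i)$ is a Teichm\"uller element. On a free $B_R^+$-module containing $C_0^+$ as a summand, the $y_i$ act by matrices over $B_R^+$. For any $\lambda>1$, these have $\rho$-norm at most $\lambda$ once $\rho$ is close to $1$. Hence substituting $y_i$ for $t_i$ defines a homomorphism $B_R^+ \to C_0^+$. Since $C_0^+$ is henselian along $(p)$, this extends to a lift $g_\alpha\colon C_\alpha^+ \to C_0^+$ of the inclusion. By the choice of the $y_i$, each $z \circ g_\alpha$ commutes with Frobenius.

For any $s$, the module with connection $(g_\alpha^* \calM_\alpha)_s$ realizes the restriction of $\calM_{\alpha,s}$ to $U_{0,s}$. The fiber $(g_\alpha^* \calM_\alpha)(0)$ is the direct sum of the modules $(z \circ g_\alpha)^* \calM_\alpha$. It thus carries a $\sigma$-semilinear bijection, which for every $s$ induces the Frobenius of this restriction at the points over the origin.

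Over $k$, the isocrystal $\calE$ provides a horizontal isomorphism $\gamma_\alpha$ from $g_\alpha^* \calM_\alpha$ to $\calM_0$. By Lemma~\ref{L:sections}, both $\gamma_\alpha$ and its inverse descend after enlarging $R$. For any $s$, the resulting isomorphism of isocrystals $\gamma_{\alpha,s}$ commutes with Frobenius at the points over the origin. Since $U_{0,s}$ is connected, it commutes with Frobenius everywhere.

Restriction of overconvergent isocrystals from a smooth variety to a dense open subset is fully faithful \cite[Theorem~5.2.1]{kedlaya-semistable}. Hence $\gamma_{\beta,s}^{-1} \gamma_{\alpha,s}$ extends uniquely to $U_{\alpha,s} \cap U_{\beta,s}$, and these extensions satisfy the cocycle condition. Gluing the $\calM_{\alpha,s}$ gives an object $\calE_s$ with the stated properties.
\end{proof}

The following lemma lets us treat singular varieties, and will be used again in \S\ref{sec:specialization}. We use the theorem of Lazda \cite{lazda} that proper surjective morphisms of varieties are of effective descent for overconvergent isocrystals.

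\begin{lemma} \label{L:extension}
Let $\kappa$ be a perfect field containing $k$.
\begin{enumerate}
\item[(a)]
For any variety $X$ over $k$, the functor $\FIsoc^\dagger(X) \to \FIsoc^\dagger(X_\kappa)$ is fully faithful.
\item[(b)]
If $X$ admits a chart, then this functor preserves irreducibility.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $\kappa$ is algebraically closed. By the Dieudonn\'e--Manin classification, the functor is an equivalence when $X$ is a point.

If $X$ admits a chart, it follows that the fiber at the origin of any morphism over $\kappa$ is defined over $k$. The second paragraph of the proof of Lemma~\ref{L:sections} then shows that the morphism itself is defined over $k$. By gluing, we obtain (a) for smooth $X$. In general, use \cite{dejong} to choose proper surjections $Y \to X$ and $Y' \to Y \times_X Y$ with $Y$ and $Y'$ smooth. Morphisms on $X$ are the morphisms on $Y$ whose two pullbacks to $Y'$ agree, so (a) follows.

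For (b), let $\calM$ be an $F$-isocrystal on the chart and let $\calL$ be a nonzero proper subobject of $\calM_\kappa$. Then $\calL(0) = H \otimes_K K_\kappa$ for a proper Frobenius-stable subspace $H$ of $\calM(0)$. Use horizontal sections to identify $\calM \otimes K[[t]]$ with $\calM(0) \otimes_K K[[t]]$. Then $\calL \otimes K_\kappa[[t]] = H \otimes_K K_\kappa[[t]]$. Consequently
\[
\calM' := \calM \cap (H \otimes_K K[[t]])
\]
is a proper submodule of $\calM$ stable under $C_k$, the connection, and Frobenius; that is, a proper subobject. To see that it is nonzero, take a nonzero $w \in \calL$ and write it in a $B^\dagger$-basis of $\calM$. Since $K$ is discretely valued, some bounded $K$-linear functional $K_\kappa \to K$ does not kill all of the coefficients of $w$. Applying this functional coefficientwise gives a nonzero element of $\calM'$.
\end{proof}

\begin{cor} \label{C:finite trdeg}
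For any variety $X$ over $k$ and any $\calE \in \FIsoc^\dagger(X)$, the pair $(X,\calE)$ descends to an algebraically closed subfield of $k$ of finite transcendence degree over $\FF_p$.
\end{cor}
\begin{proof}
Choose a proper surjection $Y \to X$ with $Y$ smooth. By Theorem~\ref{T:spreading} and Lemma~\ref{L:admissible}, this morphism and the pullback of $\calE$ to $Y$ descend to a subfield $k_1$ of the required form. By Lemma~\ref{L:extension}(a) applied to $k/k_1$, the descent datum on $Y \times_X Y$ is defined over $k_1$ and satisfies the cocycle condition there. It is effective by \cite{lazda}.
\end{proof}

\section{Specialization}
\label{sec:specialization}

We next show that the basic invariants of $\calE$ survive specialization.

\begin{hypothesis}
In \S\ref{sec:specialization}, keep the notation of Theorem~\ref{T:spreading} and its proof, and put $\calM := \calM_0$. By construction, $\calM$ is free over $B_R^\dagger$. Fix a basis, and fix generators of $C_0^+$ as a $B_R^+$-module. Choose $\rho>1$ such that the connection matrices, the Frobenius matrix and its inverse, and the matrices by which these generators act all have entries in $B_{\rho,R}$. Base extension along any $s\colon R \to \kappa$ does not increase the norms of these matrices.
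\end{hypothesis}

We need a bound on overconvergence that is uniform in $s$. Part (a) of the next lemma is the convexity estimate from the proof of \cite[Lemma~11.2]{kedlaya-drinfeld}, and part (b) adapts it to subobjects.

\begin{lemma} \label{L:uniform}
Let $\kappa$ be a perfect field. Consider an $F$-isocrystal on $\AAA^d_\kappa$ with a basis whose Frobenius matrix $A$ is invertible over $B_{\rho,\kappa}$, and put $c := |A|_\rho |A^{-1}|_\rho$.
\begin{enumerate}
\item[(a)]
Every endomorphism $Y$ has entries in $B_{\rho,\kappa}$ and satisfies $|Y|_\rho \leq c^2 |Y|_1$.
\item[(b)]
Every nonzero subobject $\calL$ contains a vector $w$ with entries in $B_{\rho,\kappa}$ such that $|w|_1 = 1$ and $|w|_\rho \leq 2c^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the inequality
\begin{equation} \label{eq:convex}
|g|_{\rho^{1/p}} \leq |g|_\rho^{1/p} |g|_1^{1-1/p}.
\end{equation}
For (a), we have $\varphi(Y) = A^{-1} Y A$. Hence if $Y$ converges at some radius $r \in (1,\rho]$, then it converges at radius $r^p$ and $|Y|_{r^p} \leq c|Y|_r$. By iteration, $Y$ converges at radius $\rho$. Taking $r = \rho^{1/p}$ and applying \eqref{eq:convex} gives $|Y|_\rho \leq c^{p/(p-1)} |Y|_1$.

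For (b), any $w \in \calL$ can be written uniquely as $\sum_a t^a A \varphi(w_a)$, namely with $w_a = \psi_a(A^{-1} w)$. Each $w_a$ lies in $\calL$ because Frobenius induces an isomorphism $\varphi^* \calL \cong \calL$. Suppose that $w$ is nonzero and converges at radius $r \in (1,\rho]$. Then
\[
|w_a|_{r^p} \leq |A^{-1}|_\rho |w|_r, \qquad |w|_1 \leq |A|_\rho \max_a |w_a|_1.
\]
Thus for some $a$, the vector $w_a$ is nonzero and $|w_a|_{r^p}/|w_a|_1 \leq c|w|_r/|w|_1$. By iteration, $\calL$ contains nonzero vectors that converge at radius $\rho$. Let $\mu \geq 1$ be the infimum of $|w|_\rho/|w|_1$ over all such vectors. Taking $r = \rho^{1/p}$ and applying \eqref{eq:convex} gives $\mu \leq c\mu^{1/p}$, so $\mu \leq c^2$. Finally, scale a suitable vector by a power of $p$.
\end{proof}

\begin{defn} \label{D:limit}
Suppose that for each admissible $R' \supseteq R$ we are given a homomorphism $s_{R'}\colon R' \to \kappa_{R'}$ to a perfect field. Choose an ultrafilter on the set of these rings which contains $\{R'' : R'' \supseteq R'\}$ for every $R'$. Let $\kappa$ be the ultraproduct of the $\kappa_{R'}$. It is a perfect field, and the $s_{R'}$ induce an embedding $k \to \kappa$.

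Functoriality of Witt vectors gives a homomorphism $\prod W(\kappa_{R'}) \to W(\kappa)$. Applying it coefficientwise (after inverting $p$), we associate to each family of series $g_{R'} \in B_{\rho,\kappa_{R'}}$ of bounded norm a \emph{limit} $g$. The coefficients of $g$ satisfy the same bound, so $g \in B_\kappa^\dagger$. Formation of limits commutes with ring operations, $\varphi$, and the $\theta_i$. For $g \in B_{\rho,R}$, the limit of the $s_{R'}(g)$ is the image of $g$ in $B_\kappa^\dagger$.

If in addition $|g_{R'}|_1 \leq 1$ for all $R'$, then the reductions of the $g_{R'}$ modulo $p$ are polynomials of bounded degree. In particular, if $|g_{R'}|_1 = 1$ for all $R'$, then the limit satisfies $|g|_1 = 1$. The same statements hold for vectors and matrices.
\end{defn}

\begin{theorem} \label{T:specialization}
In Theorem~\ref{T:spreading}, the ring $R$ can be chosen so that the following hold for every homomorphism $s$ from $R$ to a perfect field.
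\begin{enumerate}
\item[(a)]
The generic Newton polygons of $\calE$ and $\calE_s$ are equal.
\item[(b)]
The $\QQ_p$-algebras $\End(\calE)$ and $\End(\calE_s)$ are isomorphic.
\item[(c)]
If $\calE$ is irreducible, then so is $\calE_s$.
\end{enumerate}
In particular, $(X,\calE)$ has a Zariski dense set of specializations to $\overline{\FF}_p$ with these properties.
\end{theorem}
\begin{proof}
Each property persists when $R$ is enlarged, so we may treat them separately.

For (a), pushforward along the chart $U_0$ multiplies the multiplicity of each generic slope by the degree of the chart. It is thus enough to consider $\calM$ as an $F$-isocrystal on $\AAA^d_R$. Pull it back to $W(R[t]^{\perf})[p^{-1}]$ via $t_i \mapsto [t_i]$. Its slopes are bounded, so only finitely many Newton polygons occur. By the Grothendieck--Katz theorem \cite[Theorem~2.3.1]{katz}, the locus where the Newton polygon lies on or above a given one is closed. Hence the Newton polygon is constant away from the zero locus of some nonzero $g \in R[t]$. Now enlarge $R$ so that some coefficient of $g$ is a unit.

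For (b), by full faithfulness of restriction we may replace $\calE$ and $\calE_s$ with $\calM_k$ and $\calM_s$. Let $\Lambda$ and $\Lambda_s$ be the unit balls for $|\bullet|_1$ in their endomorphism algebras. These are finite free $\ZZ_p$-modules, and $\Lambda/p\Lambda$ is a finite set of matrices over $k[t]$. Using Lemma~\ref{L:sections}, enlarge $R$ so that a basis of $\Lambda$ is defined over $R$, and so that every nonzero element of $\Lambda/p\Lambda$ has a coefficient in $R^\times$. Then $\Lambda/p\Lambda \to \Lambda_s/p\Lambda_s$ is injective for all $s$, and it remains to make it surjective.

If no enlargement of $R$ achieves this, then for every $R'$ we can choose $s = s_{R'}$ and $Y_{R'} \in \Lambda_s$ whose reduction is not in the image of $\Lambda$. By Lemma~\ref{L:uniform}(a), the $Y_{R'}$ have a limit $Y$ in the sense of Definition~\ref{D:limit}. This is an endomorphism of $\calM_\kappa$ with $|Y|_1 \leq 1$, so $Y \in \Lambda$ by Lemma~\ref{L:extension}(a). The matrices $Y_{R'} - s_{R'}(Y)$ then all have norm $1$ at radius $1$, but have limit $0$. This is a contradiction.

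For (c), subobjects of an overconvergent isocrystal on a smooth variety extend from any dense open subset \cite[Proposition~5.3.1]{kedlaya-semistable}. Hence $\calM_k$ is irreducible, and it suffices to make every $\calM_s$ irreducible. If no enlargement of $R$ achieves this, then for every $R'$ we can choose $s = s_{R'}$ and a nonzero proper subobject of $\calM_s$. After restricting to a set in the ultrafilter, these subobjects all have the same rank $j$ on $\AAA^d$. Apply Lemma~\ref{L:uniform}(b) to their determinants, viewed as subobjects of $\wedge^j \calM_s$ on $\AAA^d$. This gives vectors $w_{R'}$ with a nonzero limit $w \in \wedge^j \calM_\kappa$.

Each $w_{R'}$ satisfies the Pl\"ucker relations. It is also proportional to its image under Frobenius, under each $\theta_i$ acting through the connection, and under each chosen generator of $C_0^+$ acting on $\wedge^j \calM_s$ as a derivation. Proportionality is expressed by the vanishing of $2 \times 2$ minors, so all of these conditions pass to $w$. Thus $w$ defines a $j$-dimensional subspace of $\calM_\kappa \otimes \Frac B_\kappa^\dagger$ which is stable under Frobenius, the connection, and $C_0^+$. Its intersection with $\calM_\kappa$ is a nonzero proper subobject, contradicting Lemma~\ref{L:extension}(b).

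The last assertion follows from Lemma~\ref{L:admissible}(a).
\end{proof}

\section{Counterexamples}
\label{sec:examples}

We close by showing that overconvergence, the Frobenius structure, and the infinite pro-$p$ extension are all necessary. In the first two examples, assume that $k$ has infinite transcendence degree, and fix $c \in W(k)$ whose Witt components are algebraically independent. For any algebraically closed subfield $k_1$ of finite transcendence degree, some element of $\Aut(k/k_1)$ moves $c$.

\begin{example}
By Artin--Schreier--Witt theory, the Witt vector $b[t]$ for $b \in W(k)$ defines a character $\chi_b\colon \pi_1(\AAA^1_k) \to \ZZ_p$, which depends additively on $b$. If $b$ is a unit, then $\chi_b$ is nonzero modulo $p$, so $b \mapsto \chi_b$ is injective. Embed $\ZZ_p$ into $\ZZ_p^\times$. By \cite{crew}, $\chi_c$ corresponds to a convergent unit-root $F$-isocrystal of rank $1$ on $\AAA^1_k$. Its isomorphism class is not fixed by $\Aut(k/k_1)$ for any $k_1$ as above. Hence Corollary~\ref{C:finite trdeg} fails for convergent $F$-isocrystals.
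\end{example}

\begin{example}
Let $X$ be an elliptic curve over $\FF_p$ and let $e_1,e_2$ be a basis of $H^1_{\rig}(X/\QQ_p)$. The class $e_1 + ce_2$ defines a nonsplit extension of $\calO$ by $\calO$ in the category of overconvergent isocrystals on $X_k$. The isomorphism class of the middle term determines the line spanned by $e_1 + ce_2$, and therefore $c$. Hence Corollary~\ref{C:finite trdeg} fails in the absence of a Frobenius structure.
\end{example}

\begin{example} \label{E:pro-p}
Take $k = \overline{\FF}_p$ and let $X$ be an ordinary elliptic curve. Then $\pi_1(X)$ has a quotient $\ZZ_p$, and an embedding of this quotient into $\ZZ_p^\times$ defines a unit-root object of $\FIsoc^\dagger(X)$. For any model of $X$ over a finite field, Frobenius acts on the quotient through the unit root of the zeta function or its inverse, and the unit root is not equal to $1$. Hence this object does not descend to a finite field.
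\end{example}

\begin{remark}
The ring $R$ in Theorem~\ref{T:spreading} depends on $\calE$ as well as on $X$. Our argument gives no explicit bound on its dimension, and we do not claim that $\calE$ descends to the algebraic closure of a field of definition of $X$.
\end{remark}

\end{document}
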